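\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[dispersive waterbag model]{On the dispersive waterbag model of the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the logarithmic Lax function of the $N$-component waterbag model
for arbitrary weights $c_i$. This gives a Hamiltonian reduction of the KP
hierarchy, to all orders in the dispersion, whose coefficients have poles only
on the hyperplanes $u_i=u_j$ with $c_i^2\ne c_j^2$. We prove that every
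integrable dispersive deformation with rational coefficients has a pole on each
of these hyperplanes. Hence a polynomial one exists exactly when the weights are
equal up to sign. In the two-component case with opposite weights, an admissible
symmetry constraint is found in closed form.
\end{abstract}
\maketitle

\section{Introduction}
The flows of the dispersionless KP (dKP) hierarchy act on a series
$\hat\la=p+\sum_{s\ge1}v_{s+1}p^{-s}$ by
\begin{equation}
\pa_{t_n}\hat\la=\pa_pB^0_n\,\pa_x\hat\la-\pa_xB^0_n\,\pa_p\hat\la,
\qquad B^0_n=\tfrac1n[\hat\la^n]_+ . \label{dkp}
\end{equation}
We write $t_2=y$ and $t_3=t$. Fix $N\ge2$ and nonzero complex weights
$c_1,\dots,c_N$ with sum $C$. The waterbag reduction \cite{GT,BK} is
\begin{equation}
\hat\la-C\log\hat\la=\la(p):=p-\sum_{i=1}^Nc_i\log(p-u_i). \label{lax}
\end{equation}
It turns \eqref{dkp} into $\pa_{t_n}u_i=\pa_xB^0_n(u_i)$. In particular,
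\begin{equation}
u_{i,y}=\big(\tfrac12u_i^2+v\big)_x,\qquad
u_{i,t}=\big(\tfrac13u_i^3+vu_i+v_3\big)_x, \label{wb}
\end{equation}
where $v=\sum c_ju_j$ and $v_3=\frac12\sum c_ju_j^2+Cv$. These flows are
Hamiltonian for $J_1=\mathrm{diag}(c_i^{-1})\,\pa_x$.

Chang \cite{Ch} studied the case $N=2$, $c_1=-c_2$. He obtained a third-order
Hamiltonian operator compatible with $J_1$ and a solution of the WDVV
equations. He also showed that a natural family of KP symmetry constraints does
not yield dispersive corrections. He asked for a quantization of \eqref{lax},
for a nonlocal second Hamiltonian structure, and for the extension to more
components.

The dispersionless questions were taken up in \cite{Pa,FS,Ch2,GLR}. On the
dispersive side, Ferapontov and Moro \cite{FM} computed the $\ep^2$ correction
for $N=2$ and arbitrary weights. It has poles at $u_1=u_2$. The general
constructions of \cite{DZ,BPS,Bu} attach formal Hamiltonian deformations to a
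semisimple Frobenius structure, but they do not provide a Lax operator or
determine the poles on $u_i=u_j$. For weights equal up to sign, Lax pairs of
intermediate long wave (ILW) type are known \cite{GFNP}; see also
\cite{LR,DL,BLL}. It is remarked in \cite{GFNP} that no dispersive extension of
the $2+1$ dimensional waterbag system is known for generic weights.

Our aim is to quantize \eqref{lax} for all weights and to determine exactly
which poles are unavoidable. By an \emph{integrable deformation} we mean a pair
of commuting flows
\[
u_y=K=\sum_{n\ge0}\ep^nK_n,\qquad u_t=\Gamma=\sum_{n\ge0}\ep^n\Gamma_n
\]
that reduce to \eqref{wb} at $\ep=0$. Here $K_n,\Gamma_n$ are homogeneous
polynomials of degree $n+1$ in $u_x,u_{xx},\dots$, with $\deg\pa_x^ju=j$, and
their coefficients are rational functions of $u$. The deformation is not
assumed to be Hamiltonian or to be related to KP. Linearizing the $y$ flow at a
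constant $u$ gives $\delta u_y=M(u,\ep\pa_x)\,\delta u_x$, where $M(u,k)$ is a
matrix power series in $k$. The dispersion relation is
\[
P(z,k):=\det\big(z-M(u,k)\big)=0,
\]
and $P$ is invariant under Miura transformations \cite{AL}. The deformation is
\emph{dispersive} if $P$ depends on $k$.

\begin{theorem}\label{T1}
For arbitrary weights, all flows of the waterbag hierarchy deform into commuting
flows that form a reduction of the KP hierarchy. Their coefficients are
polynomials in the $u_i$ and in those $(u_i-u_j)^{-1}$ for which
$c_i^2\ne c_j^2$. The dispersion relation is
\begin{equation}
\la(z+k/2)=\la(z-k/2). \label{disp}
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
These flows are Hamiltonian for a local operator $J=J_1+O(\ep)$ with
coefficients of the same kind. If all $c_i^2$ are equal, then $J=J_1$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that, for some integrable dispersive deformation and some $i\ne j$, the
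coefficients of $M$ have no pole along $u_i=u_j$. Then $c_i^2=c_j^2$, and after
a constant rescaling of $\ep$ the dispersion relation is \eqref{disp} to all
orders.
\end{theorem}

Thus the set of poles in Theorem \ref{T1} is the smallest possible. In
particular, \emph{the waterbag model has an integrable dispersive deformation
with polynomial coefficients if and only if $c_1^2=\dots=c_N^2$.} All series in
$\ep$ are formal.

The three theorems are proved in sections 2, 3 and 4. Section 5 contains the
closed forms, the symmetry constraint for Chang's model and the extension to
$2+1$ dimensions. Open questions are collected in section 6.

\section{Quantized Lax Operator}
In this section we construct the Lax operator and prove Theorem \ref{T1}.
Operators are written as symbols in $p=\ep\pa_x$, with the product
\[
a\circ b=\sum_{n\ge0}\frac{\ep^n}{n!}\,\pa_p^na\;\pa_x^nb .
\]
We write $D$ for $\ep\pa_x$ acting on a function. Branches of logarithms are
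fixed on a small open set of $(p,u)$.

Divide the indices into \emph{blocks} $I$ such that $c_i=s_ic_I$ with
$s_i=\pm1$ for $i\in I$. Any such division is allowed. Theorem \ref{T1} uses
the coarsest one, in which $i$ and $j$ share a block whenever $c_i^2=c_j^2$.

Let $\cA$ be the ring of differential polynomials whose coefficients are
polynomials in the $u_i$ and in $(u_i-u_j)^{-1}$ for $i,j$ in different blocks.
Put $\pi_I=\prod_{i\in I}(p-u_i)$ and $\cR=\cA[p,\pi_I^{-1}\ (\text{all }I)]$.
The resultant of two different $\pi_I$ is invertible in $\cA$, so partial
fractions give
\[
\cR=\cA[p]\oplus\bigoplus_I\cP_I,
\]
where $\cP_I$ consists of the proper fractions whose denominator is a power of
$\pi_I$. Let $\cO_I\subset\cR$ be the subring of elements with no $\cP_I$
component.

We look for the Lax operator in the form
\begin{equation}
L=\la+\sum_{n\ge1}\ep^nL_n,\qquad L_n\in\bigoplus_I\cP_I. \label{L}
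\end{equation}
Let $\Exp(\tau L)$ be the solution of $\pa_\tau Z=L\circ Z$ with
$Z|_{\tau=0}=1$. Since $\pa_p\la,\pa_x\la\in\cR$, solving order by order gives
\begin{equation}
\Exp(\tau L)=e^{\tau\la}\Big(1+\sum_{n\ge1}\ep^n(\tau L_n+R_n)\Big), \label{exp}
\end{equation}
where $R_n\in\cR[\tau]$ is determined by $L_1,\dots,L_{n-1}$. It vanishes at
$p=\infty$, because $\pa_x\la$ and the $L_j$ do.

Whenever a single block is discussed, we number it as $I=\{1,\dots,l\}$. Put
\[
F_i=(p-u_i)^{s_i},\qquad E_I=e^{-p/c_I}\prod_{j\notin I}(p-u_j)^{c_j/c_I},
\]
where the inverse in $F_i$ is taken for the product $\circ$. The logarithmic
derivatives of $E_I$ lie in $\cO_I$. Our quantization condition is that, for
every block,
\begin{equation}
Z_I:=\Exp(-L/c_I)=U_I\circ F_1\circ\dots\circ F_l,\qquad
U_I\in E_I\,\cO_I[[\ep]]. \label{cond}
\end{equation}

\begin{lemma}\label{L1}
Exactly one $L$ of the form \eqref{L} satisfies \eqref{cond}. Its term $L_n$
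has degree $n$ in the derivatives.
\end{lemma}

\begin{proof}
Put $U_I=Z_I\circ(F_1\circ\dots\circ F_l)^{-1}$. By \eqref{exp},
$E_I^{-1}U_I=1+O(\ep)$, and its coefficient of $\ep^n$ is $-L_n/c_I$ plus an
element of $\cR$ determined by $L_1,\dots,L_{n-1}$. So \eqref{cond} prescribes
the $\cP_I$ component of $L_n$ for each $I$, and nothing else. Every operation
used pairs one $x$-derivative with one factor $\ep$, which gives the degree.
\end{proof}

Next we expand $L$ at $p=\infty$ and define the KP operator by
\[
\hat L-C\log\hat L=L,\qquad \hat L=p+\sum_{s\ge1}V_{s+1}p^{-s},\qquad
B_n=\tfrac1n[\hat L^n]_+ .
\]
Here $\log\hat L=\log p+O(p^{-2})$ is the logarithm of a pseudo-differential
operator \cite{KZ}. Its coefficient of $p^{-s}$ involves only $V_2,\dots,V_s$,
so the $V_s\in\cA[[\ep]]$ are found recursively. For $C=0$ we simply have
$\hat L=L$. We write $V=V_2$, so that $B_2=\frac12p^2+V$.

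The flows are defined by division, as for modified Lax equations \cite{KW}.
For a differential operator $A$ and a function $\beta$, put
\begin{equation}
B'=(p-u_i)\circ A+\beta,\qquad B''=A\circ(p-u_i)+\beta. \label{div}
\end{equation}
Either of $B',B''$ may be prescribed, and it determines $A$ and $\beta$. One
has
\[
B'\circ(p-u_i)-(p-u_i)\circ B''=-D\beta .
\]
In each block, start from $B^{(l)}=B_n$ and descend as follows. The pair
$(B^{(i-1)},B^{(i)})$ is $(B',B'')$ if $s_i=1$, and $(B'',B')$ if $s_i=-1$.
Call the remainder $\beta_{n,i}$ and set
\begin{equation}
\pa_{t_n}u_i=\pa_x\beta_{n,i}. \label{flow}
\end{equation}
For both signs of $s_i$ this is equivalent to
\begin{equation}
\ep\,\pa_{t_n}F_i=B^{(i-1)}\circ F_i-F_i\circ B^{(i)}. \label{Fi}
\end{equation}
We have $\beta_{n,i}\in\cA[[\ep]]$, and $\beta_{n,i}=B^0_n(u_i)$ at $\ep=0$.
For $n=2$ the division gives $B^{(i-1)}-B^{(i)}=s_iDu_i$ and
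\begin{equation}
u_{i,y}=\pa_x\Big(\tfrac12u_i^2+V+\tfrac12s_iDu_i
+\sum_{j\in I,\ j>i}s_jDu_j\Big). \label{y}
\end{equation}

\begin{lemma}\label{L2}
The flows \eqref{flow} imply $\ep\,\pa_{t_n}L=[B_n,L]$.
\end{lemma}

\begin{proof}
The map $\cD=\ep\pa_{t_n}-[B_n,\cdot\,]$ is a derivation of the product
$\circ$, and $\cD L\in\cR[[\ep]]$. Since $L$ commutes with $\hat L$ and
$nB_n-\hat L^n=O(p^{-1})$, we have $\cD L=O(p^{-1})$. Suppose that
$\cD L=\ep^mR+O(\ep^{m+1})$ with $R\ne0$. Then Duhamel's formula gives
\[
\cD Z_I\circ(F_1\circ\dots\circ F_l)^{-1}=-\ep^mE_IR/c_I+O(\ep^{m+1}).
\]
By \eqref{cond} and \eqref{Fi}, the left side equals
\begin{equation}
\ep\,\pa_{t_n}U_I-B_n\circ U_I+U_I\circ B^{(0)}, \label{U}
\end{equation}
which lies in $E_I\cO_I[[\ep]]$. Hence $R\in\cO_I$ for every $I$, so $R$ is a
polynomial in $p$. As it vanishes at infinity, $R=0$, a contradiction.
\end{proof}

The lowest terms in $\ep$ of $\cD L$ and $\cD\hat L$ differ by the factor
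$1-C/\hat\la$. So $\ep\pa_{t_n}\hat L=[B_n,\hat L]$, which is the KP hierarchy.
The KP flows commute \cite{Di}, so the vector field $Y=[\pa_{t_m},\pa_{t_n}]$
annihilates $\hat L$ and $L$. Its lowest term $Y_0$ in $\ep$ then satisfies
$\sum c_iY_0(u_i)/(p-u_i)=0$. Therefore $Y=0$.

It remains to find the dispersion relation. Let $\mu$ be a root of $\la'$ at a
generic constant $u$, and let $z=\mu+O(k)$ be the corresponding eigenvalue of
$M$. Linearize Lemma \ref{L2}, with $n=2$, along the eigenmode proportional to
$e^{k(x+zy)/\ep}$. At constant $u$ we have $L=\la$, so the amplitudes satisfy
\[
k\,(p+k/2-z)\,\delta L(p)=\big(\la(p+k)-\la(p)\big)\,\delta V .
\]
Since $\delta L\ne0$, also $\delta V\neq0$. The coefficients of $\delta L$ have
poles only at the $u_i$, so we may put $p=z-k/2$. This gives \eqref{disp},
whence
\begin{equation}
z=\mu-\frac{k^2}{24}\,\frac{\la'''(\mu)}{\la''(\mu)}+O(k^4). \label{z}
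\end{equation}
Theorem \ref{T1} is proved.

\medskip\noindent{\bf Remark.} For blocks of size one with $s_i=1$, the flows
\eqref{flow} say that $u_i=D\log\phi_i$, where the $\phi_i$ are eigenfunctions:
$\ep\pa_{t_n}\phi_i=B_n\phi_i$. The first step of Lemma \ref{L1} then gives
\[
V=\sum_ic_iu_i-\frac D2\Big(\sum_iu_i-\sum_{i<j}(c_i+c_j)\log(u_i-u_j)\Big)
+O(\ep^2).
\]

\section{Hamiltonian Structure}
We now prove Theorem \ref{T2}. The two-forms below are modelled on those in the
theory of group valued moment maps \cite{AMM}. In this section the sign $\circ$
is omitted, $d$ is the variational differential, and $\iota$ is contraction
with the vector field $\pa_{t_n}$.

Fix a block $I$. For $a\in\cR[[\ep]]$ let $\tr_Ia=\int\res_Ia\,dx$, where
$\res_I$ is the sum of the residues at $p=u_i$, $i\in I$. This functional
vanishes on $x$-derivatives and on $p$-derivatives. Integration by parts
therefore gives $\tr_I[a,b]=0$ for $a\in e^{\tau\la}\cR[[\ep]]$ and
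$b\in e^{-\tau\la}\cR[[\ep]]$. It also gives $\tr_I[L,a]=0$ for
$a\in\cR[[\ep]]$.

Let $G$ be an invertible symbol with $\ep\pa_{t_n}G=B_-G-GB_+$. Put
$\theta_G=G^{-1}dG$ and $\bar\theta_G=dG\,G^{-1}$, and define
\[
\eta(G)=\tfrac13\tr_I\theta_G^3,\qquad
\sigma(G)=\tr_I(B_-\bar\theta_G+B_+\theta_G).
\]
Suppose that the $B_+$ of $G$ is the $B_-$ of $H$. Then
\begin{equation}
\begin{aligned}
\eta(GH)&=\eta(G)+\eta(H)-d\tr_I(\theta_G\wedge\bar\theta_H),\\
\sigma(GH)&=\sigma(G)+\sigma(H)+\ep\,\iota\tr_I(\theta_G\wedge\bar\theta_H).
\end{aligned}\label{pw}
\end{equation}
The first line is the Polyakov--Wiegmann identity. It follows from
$\theta_{GH}=H^{-1}(\theta_G+\bar\theta_H)H$, $d\theta=-\theta^2$ and
$d\bar\theta=\bar\theta^2$. The second follows from
$\ep\iota\theta_G=G^{-1}B_-G-B_+$ and the analogous formula for
$\ep\iota\bar\theta_H$. We compute $\eta(Z_I)$ and $\sigma(Z_I)$ in two ways.

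First we use the factorization \eqref{cond}. By \eqref{Fi} and the vanishing of
\eqref{U}, the rule \eqref{pw} applies to it. Both forms vanish on $U_I$,
because their integrands lie in $\cO_I[[\ep]]$. The form $\theta_{F_i}$ is
$O(p^{-1})$ and has a pole only at $u_i$, so $\eta(F_i)=0$. From \eqref{div} we
get $\sigma(F_i)=-2s_i\int\beta_{n,i}\,du_i\,dx$. Hence
\begin{equation}
\eta(Z_I)=-d\kappa,\qquad
\sigma(Z_I)=-2\sum_{i\in I}s_i\int\beta_{n,i}\,du_i\,dx+\ep\,\iota\kappa,
\label{first}
\end{equation}
where $\kappa=\sum_{i=1}^l\tr_I(\theta_{U_IF_1\cdots F_{i-1}}\wedge
\bar\theta_{F_i})$.

Secondly we use $Z_I=\Exp\ell$ with $\ell=-L/c_I$. Put $\ad=[\ell,\cdot\,]$,
which is $O(\ep)$ and skew for $\tr_I$, and put
\[
\theta_\tau=\theta_{\Exp(\tau\ell)}=\int_0^\tau e^{-s\ad}d\ell\,ds,\qquad
\varpi=\int_0^1\tr_I(\theta_\tau\wedge d\ell)\,d\tau .
\]
From $\pa_\tau\theta_\tau=d\ell+[\theta_\tau,\ell]$ we obtain
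\[
\pa_\tau\,\eta(\Exp\tau\ell)=\tr_I(\theta_\tau^2\wedge d\ell)
=-d\tr_I(\theta_\tau\wedge d\ell).
\]
By Lemma \ref{L2}, $\ep\iota\,d\ell=-\ad B_n$ and
$\ep\iota\theta_\tau=(e^{-\tau\ad}-1)B_n$. Therefore
\[
\ep\,\iota\varpi=\int_0^1\tr_I\big(B_n(e^{\tau\ad}+e^{-\tau\ad}-2)\,d\ell\big)
\,d\tau .
\]
The first two terms integrate to $\sigma(Z_I)$. Thus
\begin{equation}
\eta(Z_I)=-d\varpi,\qquad
\sigma(Z_I)=2\tr_I(B_n\,d\ell)+\ep\,\iota\varpi. \label{second}
\end{equation}

Comparing \eqref{first} and \eqref{second}, we see that
$\Theta_I=\frac12c_I(\varpi-\kappa)$ is closed and that
\begin{equation}
\tr_I(B_n\,dL)=\sum_{i\in I}c_i\int\beta_{n,i}\,du_i\,dx+\ep\,\iota\Theta_I.
\label{key}
\end{equation}
The two-form $\Theta=\sum_I\Theta_I$ does not depend on $n$. It can be written
as $\Theta(Y,Y')=\int Y'\cdot TY\,dx$, where $T$ is a series in $\ep$ of
skew-adjoint matrix differential operators over $\cA$.

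Let $\res$ denote the coefficient of $p^{-1}$ at infinity, so that
$\res=\sum_I\res_I$ on $\cR$. Put
\[
H_n=\frac1n\int\res\Big(\frac{\hat L^{n+1}}{n+1}-\frac{C\hat L^n}{n}\Big)dx .
\]
The difference $d\log\hat L-\hat L^{-1}d\hat L$ is a commutator with $\hat L$,
and $dL=O(p^{-1})$. Hence
\[
dH_n=\frac1n\int\res(\hat L^n\,dL)\,dx=\sum_I\tr_I(B_n\,dL).
\]
By \eqref{key}, $\delta H_n/\delta u=(\mathrm{diag}(c_i)+\ep T\pa_x)\beta_n$.
Together with \eqref{flow} this gives
\begin{equation}
\pa_{t_n}u=J\,\frac{\delta H_n}{\delta u},\qquad J=J_1(1+\ep TJ_1)^{-1}.
\label{J}
\end{equation}

Since $\Theta$ is closed, the map
$(Y,\alpha)\mapsto(Y,\alpha+\ep\,\iota_Y\Theta)$ on pairs of a vector field and
a one-form preserves the Dorfman bracket \cite{Do,SW}. It takes the graph of
$J_1$ to the graph of the skew-adjoint operator $J$. So $J$ satisfies the
Jacobi identity.

If there is only one block, then $\res_I=\res$. The integrands of $\varpi$ and
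$\kappa$ are $O(p^{-2})$, so $\Theta=0$ and $J=J_1$. Theorem \ref{T2} is
proved.

\section{Poles of the Dispersive Corrections}
This section deals with arbitrary integrable deformations and proves Theorem
\ref{T3}. We first collect some facts on the undeformed model.

Put $\pi(p)=\prod_i(p-u_i)$. The matrix $M(u,0)=(u_i\delta_{ij}+c_j)$ has the
characteristic polynomial $\chi=\pi\la'$. Near a generic point its roots
$\mu_a$ are distinct. The values $r_a=\la(\mu_a)$ are local coordinates,
because $\pa r_a/\pa u_i=c_i/(\mu_a-u_i)$ is a scaled Cauchy matrix. In these
coordinates \eqref{wb} becomes
\[
r_{a,y}=\mu_ar_{a,x},\qquad r_{a,t}=\nu_ar_{a,x},\qquad \nu_a=\mu_a^2+v .
\]
Write $\pa_a=\pa/\pa r_a$ and $h_a=1/\la''(\mu_a)$. Comparing poles and the
values at the $\mu_a$ gives the Loewner equation
$\pa_b\la=h_b\la'/(p-\mu_b)$ of \cite{GT}. For $b\ne a$ and
$\Delta=\mu_b-\mu_a$, it yields
\begin{equation}
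\begin{gathered}
\pa_av=h_a,\qquad g_a:=\pa_a\mu_a=-\tfrac12h_a^2\la'''(\mu_a),\qquad
\pa_b\mu_a=\frac{h_b}{\Delta},\\
\pa_bh_a=\frac{2h_ah_b}{\Delta^2},\qquad
\pa_bg_a=\frac{h_bg_a}{\Delta^2}+\frac{3h_ah_b}{\Delta^3}.
\end{gathered}\label{gt}
\end{equation}

The functions $\mu_a$ are the sheets of the variety
$X=\{(u,\mu):\la'(\mu)=0\}$. In the coordinates $\mu$ and
$\xi_i=c_i/(\mu-u_i)$, the variety $X$ is an open part of the hyperplane
$\sum\xi_i=1$, so it is irreducible. On $X$ we have
\begin{equation}
\begin{gathered}
\la(\mu)=\mu+\sum_i c_i\log\xi_i+\text{const},\qquad
\pi(\mu)=\prod_i\frac{c_i}{\xi_i},\\
\la''(\mu)=\sum_i\frac{\xi_i^2}{c_i},\qquad
\la'''(\mu)=-2\sum_i\frac{\xi_i^3}{c_i^2}.
\end{gathered}\label{X}
\end{equation}
When the $u_i$ move far apart, the roots can be numbered so that
$\mu_a-u_a\to c_a$. Then $g_a/h_a\to1/c_a$ and $1/\Delta\to0$. By analytic
continuation it follows that, on every open set,
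\begin{equation}
g_a\not\equiv0,\qquad g_a-h_a/\Delta\not\equiv0. \label{nd}
\end{equation}

Now take an integrable deformation. Let $\omega=kM$ and $\Omega$ be the symbols
of $\ep K'$ and $\ep\Gamma'$ at constant $u$, where the primes denote
linearizations. The next relation is of the same type as Kamchatnov's
asymptotic integrability condition \cite{Ka}.

\begin{lemma}\label{L3}
The matrices $\omega$ and $\Omega$ are simultaneously diagonalizable. Their
eigenvalues $\omega_a=\mu_ak+O(k^2)$ and $\Omega_a=\nu_ak+O(k^2)$ satisfy, for
all $a,b$,
\begin{equation}
(\nu_b-\pa_k\Omega_a)\,\pa_b\omega_a=(\mu_b-\pa_k\omega_a)\,\pa_b\Omega_a.
\label{ai}
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal Y=\ep K'$ and $\mathcal T=\ep\Gamma'$ as symbols in
$k=\ep\pa_x$. By homogeneity, $\mathcal Y=\omega+\ep\omega^{(1)}+\cdots$ and
$\mathcal T=\Omega+\ep\Omega^{(1)}+\cdots$, each term being a power series in
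$k$. Since the two flows commute,
\[
\ep\,\pa_t\mathcal Y-\ep\,\pa_y\mathcal T+[\mathcal Y,\mathcal T]=0 .
\]
At order $\ep^0$ this says $[\omega,\Omega]=0$. As $M(u,0)$ has simple
spectrum, some matrix series $S(u,k)$ diagonalizes both. The gauge
transformation by $S$ preserves the displayed equation, so we may assume that
$\omega$ and $\Omega$ are diagonal. At order $\ep^1$, the terms
$[\omega^{(1)},\Omega]$ and $[\omega,\Omega^{(1)}]$ then have zero diagonal.
What remains on the diagonal is
\[
\pa_t\omega_a-\pa_y\Omega_a+\pa_k\omega_a\,\pa_x\Omega_a
-\pa_k\Omega_a\,\pa_x\omega_a=0,
\]
where $\pa_y,\pa_t$ are the undeformed flows. The coefficient of $r_{b,x}$ is
\eqref{ai}.
\end{proof}

\begin{lemma}\label{L4}
Let $P$ and $\tilde P$ belong to two integrable deformations, either of which
may be the undeformed model. Suppose that
\[
P-\tilde P=-k^mQ(z)+O(k^{m+1}),\qquad Q\ne0 .
\]
Then $m$ is even, and there is a constant $\gamma\ne0$ such that, on $X$,
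\begin{equation}
Q(\mu)=\gamma\,\pi(\mu)\,\la''(\mu)^{m/2-1}\la'''(\mu). \label{Q}
\end{equation}
\end{lemma}

\begin{proof}
Let $k^{n+1}$, $n\ge1$, be the lowest order at which the pairs
$(\omega_a,\Omega_a)$ of the two deformations differ for some $a$. For such an
$a$, call the differences $wk^{n+1}$ and $Wk^{n+1}$. Subtracting the two copies
of \eqref{ai} gives
\begin{equation}
(\nu_b-\nu_a)\pa_bw-(n+1)W\pa_b\mu_a=(\mu_b-\mu_a)\pa_bW-(n+1)w\,\pa_b\nu_a.
\label{lin}
\end{equation}
For $b=a$ this reads $Wg_a=w(2\mu_ag_a+h_a)$. By \eqref{nd} we can write
\[
w=fg_a,\qquad W=2\mu_aw+fh_a,\qquad f\not\equiv0 .
\]
In particular $w\not\equiv0$. Thus $n=m$ and $w=Q(\mu_a)/\chi'(\mu_a)$, so $w$
is a rational function on $X$.

For $b\ne a$, substitute this $W$ in \eqref{lin} and use \eqref{gt}. One gets
\[
\Delta^2\pa_bw+(m-1)h_bw=\Delta\,\pa_b(fh_a)+(m+1)fh_ah_b/\Delta .
\]
With $w=fg_a$ and \eqref{gt} again, this factorizes as
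\[
(g_a-h_a/\Delta)\,(\Delta^2\pa_bf+mh_bf)=0 .
\]
By \eqref{nd} the second factor vanishes, which means that
$\pa_b(f^2h_a^m)=0$ for all $b\ne a$. So the nonzero rational function
$\Phi=f^2h_a^m$ on $X$ is locally a function $\varphi$ of $r_a=\la(\mu)$ alone.

We claim that $\Phi$ is constant. Varying $\mu$ at fixed $\xi$ in \eqref{X}
shows that $\varphi$ is rational. If it were not constant, then $\la(\mu)$
would be algebraic on $X$. This is impossible, because for $N\ge2$ the sum
$\sum c_i\log\xi_i$ has infinite monodromy around $\xi_1=0$.

It follows that $\la''(\mu)^m=f^2/\Phi$ is the square of a rational function on
$X$. If $m$ were odd, then $\sum\xi_i^2/c_i$ would be the square of an affine
function on the hyperplane $\sum\xi_i=1$. After homogenization, this quadratic
form of rank $N\ge2$ would have rank at most one. So $m$ is even, and $f$ is a
constant multiple of $\la''(\mu)^{m/2}$ on the irreducible variety $X$.
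Formula \eqref{Q} now follows from $Q(\mu)=fg_a\,\pi(\mu)\la''(\mu)$ and
\eqref{gt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let the hyperplane be $u_1=u_2$. We first show that, in Lemma \ref{L4},
\begin{equation}
Q\text{ has no pole along }u_1=u_2\quad\Longrightarrow\quad
m=2\text{ and }c_1^2=c_2^2. \label{claim}
\end{equation}
Fix generic values of $\mu,\xi_3,\dots,\xi_N$, so that
$e=1-\sum_{j\ge3}\xi_j\ne0$. Put $\xi_1=\zeta$ and $\xi_2=e-\zeta$, and let
$\zeta\to\infty$. Then $u$ tends to the generic point
$(\mu,\mu,u_3,\dots,u_N)$ of the hyperplane, so $Q(\mu)$ stays bounded.

On the other hand, by \eqref{X}, $\pi(\mu)$ has exact order $\zeta^{-2}$. The
polynomial $\la''(\mu)$ has degree $d_2\in\{1,2\}$ in $\zeta$. The polynomial
$\la'''(\mu)$ has degree $d_3=3$ if $c_1^2\ne c_2^2$, and $d_3=2$ otherwise. So
\eqref{Q} is bounded only if
\[
-2+(m/2-1)d_2+d_3\le0 .
\]
This forces $m=2$ and $d_3=2$, which proves \eqref{claim}.

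Now compare the given deformation with the undeformed model. By \eqref{claim},
$c_1^2=c_2^2$, and the first correction to $P$ is \eqref{Q} with $m=2$. The
deformation of Theorem \ref{T1} therefore has no pole on this hyperplane
either, and by \eqref{z} its first correction has the same form. Rescale $\ep$
so that the two constants $\gamma$ agree. If the two dispersion relations were
still different, they would first differ at an order $m>2$, contrary to
\eqref{claim}.
\end{proof}

\noindent{\bf Remark.} The obstruction is already visible in the trace of $M$.
Summing \eqref{z} over the roots by the residue theorem gives
\[
\tr M=\sum_i(u_i+c_i)+\frac{k^2}{12}\Big(\sum_i\frac1{c_i}
+\sum_{i<j}\frac{c_i^2-c_j^2}{c_ic_j(u_i-u_j)}\Big)+O(k^4).
\]
For $N=2$ this agrees with the linear terms of the correction in
\cite[section 2.3]{FM}.

\section{Closed Forms and Symmetry Constraints}
Here we sum the series in the polynomial case and return to the questions of
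\cite{Ch} and \cite{GFNP}.

Let $c_i=s_ic$ for all $i$, and use a single block. Then $e^{p/c}U_I$ is a
polynomial in $p$ at each order of $\ep$, and by \eqref{exp} it equals
$1+O(p^{-1})$. So it equals $1$, and
\[
\Exp(-L/c)=e^{-p/c}\circ(p-u_1)^{s_1}\circ\dots\circ(p-u_N)^{s_N}.
\]
The vanishing of \eqref{U} now gives $B^{(0)}=e^{p/c}\circ B_n\circ e^{-p/c}$.
For $n=2$ this is $(e^{D/c}-1)V=D\sum s_ju_j$, and \eqref{y} becomes
\begin{equation}
u_{i,y}=\pa_x\Big[\frac{u_i^2}2+\frac D2\sum_j\Big(\coth\frac D{2c}
+\sgn(j-i)\Big)s_ju_j\Big]. \label{ilw}
\end{equation}
Systems of this kind are not new. For equal signs, \eqref{ilw} is the modified
generalized ILW system \cite{LR,DL}, and Lax pairs for mixed signs appear in
\cite{GFNP}. Theorem \ref{T3} shows that no other weights have a polynomial
dispersive deformation.

Chang's model has fields $p_1,\tilde p_1$ with weights $c,-c$. Take
$s=(-1,1)$, $u_1=e^{D/c}\tilde p_1$ and $u_2=p_1$. By \eqref{div}, the
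remainders $\beta_{n,2}$ and $e^{-D/c}\beta_{n,1}$ are those of the right
division of $B_n$ by $p-p_1$ and by $p-\tilde p_1$. Hence $p_1=D\log\phi_1$ and
$\tilde p_1=D\log\phi_2$, where $\ep\pa_{t_n}\phi_j=B_n\phi_j$ for all $n$. We
obtain the constraint
\begin{equation}
V=\frac{D^2}{e^{D/c}-1}\log\phi_1-\frac{D^2}{1-e^{-D/c}}\log\phi_2, \label{sc}
\end{equation}
which is admissible for the whole KP hierarchy. Its expansion is
\[
V=cD(\log\phi_1-\log\phi_2)-\tfrac12D^2(\log\phi_1+\log\phi_2)+\cdots .
\]
The constraints tested in \cite{Ch} depend only on $\log\phi_1-\log\phi_2$, so
they miss the second term. In the variables $p_1$ and $-e^{D/2c}\tilde p_1$,
the $y$ flow is the non-chiral ILW equation of \cite{BLL}, up to scaling and
with imaginary $\ep$.

No other waterbag model with $N\geq2$ has a polynomial constraint on $N$
eigenfunctions. Indeed, suppose that an integrable deformation has the $y$ flow
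\[
u_{i,y}=\pa_x\big(\tfrac12u_i^2+\tfrac12Du_i+V\big),
\]
where $V$ has polynomial coefficients. Subtracting rows $i$ and $j$ of $M$
shows that $P(u_i+k/2,k)=0$ on $u_i=u_j$. By Lemma \ref{L4}, $P=\chi+O(k^2)$.
So on this hyperplane
\[
0=\chi'(u_i)=-(c_i+c_j)\prod_{l\ne i,j}(u_i-u_l).
\]
Thus $c_i+c_j=0$ for all $i\ne j$, which forces $N=2$ and $c_1=-c_2$.

Finally, consider the $2+1$ dimensional waterbag system of \cite{GFNP},
\begin{equation}
u_{i,y}=\big(\tfrac12u_i^2+V\big)_x,\qquad V_{x'}=\sum_jc_ju_{j,x}. \label{3d}
\end{equation}
Use symbols in both $p=\ep\pa_x$ and $q=\ep\pa_{x'}$, and let $\cA$ contain
derivatives in $x$ and $x'$. Replace the leading term $p$ of $\la$ by $q$, and
the factor $e^{-p/c_I}$ of $E_I$ by $e^{-q/c_I}$. The $R_n$ in \eqref{exp} do
not depend on $q$, so Lemma \ref{L1} holds with the same proof.

Let $V$ now be a further unknown and $B_2=\frac12p^2+V$. Impose \eqref{y}
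together with
\[
V_{x'}=\pa_x\res L .
\]
The last equation says exactly that $\ep L_y-[B_2,L]=O(p^{-1})$. The proof of
Lemma \ref{L2} then gives $\ep L_y=[B_2,L]$. Since
$\res L=\sum c_ju_j+O(\ep)$, this is a dispersive extension of \eqref{3d} for
arbitrary weights, with the Lax pair $L\psi=0$, $\ep\psi_y=B_2\psi$.

\section{Concluding Remarks}
Condition \eqref{cond} quantizes the waterbag Lax function for any number of
components and any weights. The resulting reduction of KP is Hamiltonian, and
its poles are exactly those that integrability forces. For Chang's
two-component model it is the constraint \eqref{sc}.

Some questions are not settled here. First, for weights of different squares we
have not studied the convergence of the series in $\ep$. Secondly, Theorem
\ref{T3} determines the dispersion relation but does not classify deformations
up to Miura transformations, and it says nothing about deformations with trivial
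dispersion relation. Lastly, we have deformed only the first Hamiltonian
operator. It would be interesting to express a deformation of the third-order
operator of \cite{Ch,Pa} through $L$.

\end{document}
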